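\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\title{A Salem--Spencer-Type Proof That Super-Ramsey Sets Are Subtransitive}
\author{Claude}
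\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite Euclidean configuration that is not congruent to a subset
of a finite transitive set. We show that any $N$ points, in any dimension, can
be colored with $N^{o(1)}$ colors so that no congruent copy of $X$ is
monochromatic. Hence every super-Ramsey set, in the sense of Frankl and
R\"odl, is subtransitive. The necessity half of the Leader--Russell--Walters
conjecture, recently disproved for Ramsey sets, therefore holds for
super-Ramsey sets.
\end{abstract}

\section{Introduction}

A basic aim of Euclidean Ramsey theory is to tell from the shape of a finite
configuration how hard it is to avoid in a coloring. A finite set $X$ is
\emph{Ramsey} if, for any given number of colors, every coloring of a
Euclidean space of large enough dimension contains a monochromatic congruent
copy of $X$. Erd\H os, Graham, Montgomery, Rothschild, Spencer and Straus
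\cite{EGMRSS} proved that rectangular boxes are Ramsey and that every Ramsey
set lies on a sphere. Frankl and R\"odl \cite{FR} established a much stronger
property for boxes and nondegenerate simplices. They called $X$
\emph{super-Ramsey} if there are constants $c_1,c_2>1$ and, for all large $d$,
nonempty sets $V_d\subset\R^d$ such that
\begin{equation}
\label{eq:super}
  \abs{V_d}\le c_1^d
  \qquad\text{and}\qquad
  \abs{Y}\le c_2^{-d}\abs{V_d}
\end{equation}
for every $Y\subseteq V_d$ containing no congruent copy of $X$.

A finite set is \emph{transitive} if its symmetry group acts transitively on
it, and \emph{subtransitive} if it is congruent to a subset of a finite
transitive set. K\v r\'\i\v z \cite{Kriz} showed that sets with a solvable
transitive symmetry group are Ramsey. Leader, Russell and Walters \cite{LRW}
conjectured that the Ramsey sets are exactly the subtransitive ones. They also
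proved that almost no cyclic quadrilateral is subtransitive \cite{LRWquad}, and
Eberhard \cite{Eberhard} extended this to $k+2$ points on a sphere in $\R^k$.
In 2026 P\'alv\"olgyi \cite{Palvolgyi} presented a spherical set that is not
Ramsey, and OpenAI \cite{OpenAI} characterized the Ramsey sets by a tensor
condition. That condition holds for all subtransitive sets, but also for all
cyclic quadrilaterals. Thus the Ramsey property alone does not force
subtransitivity.

We prove that the super-Ramsey property does. To our knowledge, no necessary
condition for it was known beyond being Ramsey. For $\abs X\ge2$, denote by
$\chi_X(N)$ the least number of colors with which every set of at most $N$
points, in every dimension, can be colored without a monochromatic congruent
copy of $X$. By \eqref{eq:super}, this function grows at least like a positive
power of $N$ when $X$ is super-Ramsey. Our main result,
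Theorem~\ref{thm:main}, is that
\[
  \chi_X(N)=N^{o(1)}
  \qquad\text{for every $X$ that is not subtransitive.}
\]

The proof has three ingredients. First, we express subtransitivity as the
existence of a nonnegative balanced weighting of the affine functions on $X$
with a prescribed second moment. Second, if no invertible linear image of $X$
is subtransitive, we encode an arbitrary point set by words and color the
words by their composition. This device goes back to Salem and Spencer
\cite{SalemSpencer}. We apply it to alphabets that themselves contain the
forbidden pattern, as K\'arolyi and Solymosi \cite{KS} do by means of peeling
orders, and as is done in \cite{CFTZ,HS} by means of combinatorial
degenerations. Our encoding adapts Ruzsa's modeling lemma \cite{Ruzsa} to
equations with arbitrary real coefficients. Third, if some invertible linear
image of $X$ is subtransitive, a duality argument turns signed weightings into
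nonnegative ones. It shows that such an $X$ is either subtransitive or not
Ramsey at all. This last step is what allows us to treat every configuration,
including those whose failure to be subtransitive is not visible in their
affine relations.

Section~\ref{sec:ingredients} contains the first two ingredients, together
with a small example. Section~\ref{sec:signed} collects three lemmas for the
duality argument, which is carried out in Section~\ref{sec:duality}.

\section{The ingredients of the coloring}
\label{sec:ingredients}

Throughout, $X=\{x_1,\ldots,x_s\}$ has $s\ge2$ points and affinely spans
$\R^k$. Put $\Omega=\R\times\R^k$, and for $\omega=(c,u)\in\Omega$ write
\[
  \pi_i(\omega)=c+u\cdot x_i\qquad(1\le i\le s).
\]
An \emph{affine copy} of $X$ in $\R^d$ is a tuple $(y_1,\ldots,y_s)$ with
$y_i=y_0+Ux_i$, where $y_0\in\R^d$ and $U$ is a $d\times k$ matrix. It is
\emph{nondegenerate} if $U$ has rank $k$.

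\begin{observation}
\label{obs:copies}
The affine copies of $X$ in $\R^d$ are the tuples
\begin{equation}
\label{eq:copy}
  y_i=\bigl(\pi_i(\omega_1),\ldots,\pi_i(\omega_d)\bigr),
  \qquad \omega_j=(c_j,u_j)\in\Omega.
\end{equation}
The congruent copies, with their points in the corresponding order, are those
for which $\sum_j u_ju_j\tp$ is the identity matrix $I$.
\end{observation}

\begin{proof}
Let $c_j$ be the $j$th entry of $y_0$ and $u_j\tp$ the $j$th row of $U$, so
that $U\tp U=\sum_ju_ju_j\tp$. A distance-preserving map on $X$ extends to an
affine isometric embedding of $\R^k$, and these embeddings are the affine maps
with $U\tp U=I$.
\end{proof}

\begin{definition}
A \emph{weighting} is a finitely supported function $\nu\colon\Omega\to\R$.
Its marginals $\nu_1,\ldots,\nu_s\colon\R\to\R$ and its Gram matrix are
\[
  \nu_i(t)=\sum_{\omega:\,\pi_i(\omega)=t}\nu(\omega),
  \qquad
  G(\nu)=\sum_{(c,u)\in\Omega}\nu(c,u)\,uu\tp.
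\]
The weighting is \emph{balanced} if $\nu_1=\cdots=\nu_s$. Let $\cB$ be the
vector space of balanced weightings and $\cB_+$ the cone of its nonnegative
elements, and put
\[
  \cL=G(\cB),\qquad \cC=G(\cB_+).
\]
We call $X$ \emph{balanceable} if $\cC$ contains a positive definite matrix.
\end{definition}

\noindent
Thus $\cC$ is a convex cone in the finite-dimensional real vector space $\cL$.
We write $\delta_\omega$ for the unit weight at $\omega$. Signed weightings of
$\Omega$ and their Gram matrices are used in \cite{OpenAI}, and balanced
families of solutions of a linear equation are the subject of \cite{EH}.

\begin{lemma}
\label{lem:subtransitive}
For an invertible $k\times k$ matrix $T$, the set $TX$ is subtransitive if and
only if $T\tp T\in\cC$. In particular, $X$ is subtransitive if and only if
$I\in\cC$, and $X$ is balanceable if and only if one of its invertible linear
images is subtransitive.
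\end{lemma}

\begin{proof}
Suppose that a finite transitive set $Y\subset\R^d$ contains the points
$y_i=y_0+Ux_i$, where $U\tp U=T\tp T$. After moving the centroid of $Y$ to the
origin, we have a finite subgroup $\Gamma$ of $O(d)$ acting transitively on
$Y$. For each $\gamma\in\Gamma$, write the affine copy
$(\gamma y_1,\ldots,\gamma y_s)$ in the form \eqref{eq:copy}, and add the
weight $1/\abs\Gamma$ at each of its $d$ elements $\omega_j$. For every $i$,
the point $\gamma y_i$ is equidistributed on $Y$ as $\gamma$ varies. Hence the
resulting weighting is balanced. Its Gram matrix is $U\tp U$.

Conversely, let $\nu\in\cB_+$ satisfy $G(\nu)=T\tp T$. The elements of $\cB_+$
supported in $\supp\nu$ form a rational polyhedral cone. Therefore
$\nu=\sum_l t_l\nu^{(l)}$, where $t_l>0$ and the $\nu^{(l)}\in\cB_+$ are
integer-valued. Transporting $\nu^{(l)}$ by the dilation
$\omega\mapsto\sqrt{t_l}\,\omega$ keeps it balanced and multiplies its Gram
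matrix by $t_l$. So we may assume that $\nu$ is integer-valued, say
$\nu=\delta_{\omega_1}+\cdots+\delta_{\omega_d}$. The points \eqref{eq:copy}
then form a set congruent to $TX$. Since $\nu$ is balanced, they lie in a
single orbit of the group of coordinate permutations.
\end{proof}

\begin{example}
\label{ex:kite}
Let $a=\sqrt2-1$, and consider the cyclic kite
\[
  x_1=(-1,0),\qquad x_2=(1,0),\qquad x_3,x_4=\bigl(a,\pm\sqrt{1-a^2}\bigr).
\]
Such kites were studied for transcendental $a$ in \cite{LRWquad}. For every
$\omega$, the numbers $t_i=\pi_i(\omega)$ satisfy
$(2-\sqrt2)t_1=-\sqrt2\,t_2+t_3+t_4$. Given $\nu\in\cB_+$, call the values
$\pi_i(\omega)$ with $\omega\in\supp\nu$ digits. Take a $\Q(\sqrt2)$-linear
map $\R\to\Q(\sqrt2)$ that is injective on the digits, and let $\phi$ be this
map followed by the conjugation $\sqrt2\mapsto-\sqrt2$. Then
\[
  (2+\sqrt2)\phi(t_1)=\sqrt2\,\phi(t_2)+\phi(t_3)+\phi(t_4).
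\]
The digits can now be peeled off as in \cite{KS}. If $p$ is the digit
maximizing $\phi$, the only $\omega\in\supp\nu$ with $\pi_1(\omega)=p$ is
$(p,0)$. As $\nu$ is balanced, no other element of $\supp\nu$ uses the digit
$p$ in any position. Delete $(p,0)$ and repeat. It follows that $u=0$
throughout $\supp\nu$, so this kite is not balanceable.
\end{example}

\begin{theorem}
\label{thm:coloring}
Suppose that $X$ is not balanceable, and let $\varepsilon>0$. If
$N\ge N_0(X,\varepsilon)$, then every set $V$ of at most $N$ points in a
Euclidean space has a coloring with at most $N^\varepsilon$ colors in which no
nondegenerate affine copy of $X$ is monochromatic.
\end{theorem}

\begin{proof}
\emph{Linear forms.}
The vectors $u$ that occur in the supports of elements of $\cB_+$ do not span
$\R^k$, for otherwise a finite sum of such elements would have a positive
definite Gram matrix. Fix $z\ne0$ orthogonal to all these vectors. Write
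$z=\sum_i z_ix_i$ with real $z_i$ such that $\sum_iz_i=0$, and put
$F_0(t)=\sum_iz_it_i$ for $t\in\R^s$. Let $F_1,\ldots,F_{s-k-1}$ be linear
forms whose common zero set is the subspace
\[
  \{(\pi_1(\omega),\ldots,\pi_s(\omega)):\omega\in\Omega\}.
\]
This subspace contains $(1,\ldots,1)$, so the coefficients of each $F_j$ add
up to zero. We apply the forms coordinatewise to tuples
$\mathbf y=(y_1,\ldots,y_s)$ of vectors, and call $\mathbf y$ \emph{bad} if
\[
  F_0(\mathbf y)\ne0
  \qquad\text{and}\qquad
  F_j(\mathbf y)=0\quad\text{for all }j\ge1.
\]
A nondegenerate affine copy is bad, because $F_0(\mathbf y)=Uz\ne0$. On the
other hand,
\begin{equation}
\label{eq:no-bad}
  \text{words $y_1,\ldots,y_s\in\R^m$ that are rearrangements of one another
  never form a bad tuple.}
\end{equation}
Indeed, if $F_j(\mathbf y)=0$ for all $j\ge1$, then the words have the form
\eqref{eq:copy} with $\sum_j\delta_{\omega_j}\in\cB_+$, and the coordinates of
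$F_0(\mathbf y)$ are $u_j\cdot z=0$. We shall color $V$ so that no bad tuple
in $V^s$ is monochromatic.

\medskip\noindent
\emph{Reduction to integer arrays.}
Let $K\subset\R$ be the field generated by the coefficients of all the forms.
Choose a transcendence basis $\tau_1,\ldots,\tau_r$ of $K$ over $\Q$, where
$r=0$ is allowed, and a basis $e_1,\ldots,e_f$ of $K$ over
$\Q(\tau_1,\ldots,\tau_r)$. Put
\[
  R=\Z[\tau_1,\ldots,\tau_r],\qquad \Lambda=Re_1\oplus\cdots\oplus Re_f.
\]
Any finite subset of $K$ is carried into $\Lambda$ by multiplication with a
suitable nonzero element of $R$. Rescaling the forms does not change the bad
tuples, so we may assume that $a\Lambda\subseteq\Lambda$ for each of their
coefficients $a$.

The $K$-span of $V$ is finite-dimensional and $K$ is infinite. Hence there is
a $K$-linear map from this span to $K$ that does not vanish at
$F_0(\mathbf y)$ for any bad $\mathbf y\in V^s$. It sends bad tuples in $V^s$
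to bad tuples, and after rescaling it sends $V$ into $\Lambda$. It is enough
to color the image, so we assume from now on that $V\subset\Lambda$.

Identify $y=\sum_{\alpha,l}y_{\alpha,l}\tau^\alpha e_l\in\Lambda$ with the
integer array $(y_{\alpha,l})$, indexed by $\alpha\in\Z^r$ and $1\le l\le f$.
Entries for which $\alpha$ has a negative coordinate are zero. There is an
integer $b\ge0$ such that multiplication by each coefficient $a$ is given by
\begin{equation}
\label{eq:action}
  (ay)_{\alpha,l}
  =\sum_{\gamma\in\{0,\ldots,b\}^r}\ \sum_{l'=1}^f
   a_{\gamma,l,l'}\,y_{\alpha-\gamma,l'},
\end{equation}
where the integers $a_{\gamma,l,l'}$ are defined by
$ae_{l'}=\sum_{\gamma,l}a_{\gamma,l,l'}\tau^\gamma e_l$. Through
\eqref{eq:action}, the forms act on tuples of arrays with entries in any
abelian group. They still vanish on constant tuples. Fix an integer $C$
greater than the sum of all $\abs{a_{\gamma,l,l'}}$, taken over the $s$
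coefficients of all the forms. The numbers $r,f,b,C$ depend only on $X$.

\medskip\noindent
\emph{Digits and labels.}
Let $n\ge1$ and $L\ge3$ be integers, and consider the boxes
\[
  Q=[1,n]^r,\qquad Q'=[1,n+b]^r,\qquad Q''=[1-b,n+b]^r
\]
in $\Z^r$. Let $\theta=(\theta_\alpha)_{\alpha\in\Z^r}$ consist of independent
uniform elements of $\R/\Z$. For $y\in\Lambda$ define the array
\[
  \psi(y)_{\alpha,l}=\sum_\beta y_{\beta,l}\,\theta_{\alpha-\beta}\in\R/\Z.
\]
The map $\psi$ is additive and commutes with the operations
\eqref{eq:action}. Let $\rho(y)$ be the array of representatives in $[0,1)$ of
the entries of $\psi(y)$. Split it entrywise as
\[
  L\rho(y)=D(y)+\eta(y),
\]
where $D(y)$ has entries in $\{0,\ldots,L-1\}$ and $\eta(y)$ has entries in
$[0,1)$. The \emph{digit} of $y$ is the real number
\[
  p(y)=\sum_{\alpha\in Q}\sum_{l=1}^f D(y)_{\alpha,l}\,\tau^\alpha e_l
  \in\Lambda.
\]
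The \emph{label} of $y$ records $\lfloor C\rho(y)_{\alpha,l}\rfloor$ and
$\lfloor C\eta(y)_{\alpha,l}\rfloor$ for $\alpha\in Q''$, and
$D(y)_{\alpha,l}$ for $\alpha\in Q''\setminus Q$, in each case for all $l$.
There are at most $q$ digits and at most $\kappa$ labels, where
\[
  q=L^{fn^r},\qquad \kappa=C^{2f(n+2b)^r}L^{f((n+2b)^r-n^r)}.
\]

Suppose that $y_1,\ldots,y_s\in\Lambda$ have the same label, and let $F$ be
one of the forms. Write $p(\mathbf y)=(p(y_1),\ldots,p(y_s))$, and similarly
for $\rho$, $D$ and $\eta$. We claim that
\begin{align}
  F(\mathbf y)=0
  &\quad\Longrightarrow\quad F(p(\mathbf y))=0,
  \label{eq:forward}\\
  F(p(\mathbf y))=0
  &\quad\Longrightarrow\quad
  \lVert\psi(F(\mathbf y))_{\alpha,l}\rVert<1/L
  \quad\text{for all $\alpha\in Q$ and all $l$},
  \label{eq:backward}
\end{align}
where $\lVert\cdot\rVert$ is the distance from $0$ in $\R/\Z$. To see this,
note that the entries of $F(\xi_1,\ldots,\xi_s)$ on $Q'$ depend only on the
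entries of the differences $\xi_i-\xi_1$ on $Q''$. Equality of the labels has
two consequences. First, $F(\rho(\mathbf y))$ and $F(\eta(\mathbf y))$ have
entries of absolute value less than $1$ on $Q'$. Second, $p(y_i)-p(y_1)$
agrees with $D(y_i)-D(y_1)$ on $Q''$, and therefore
\begin{equation}
\label{eq:carry}
  F(p(\mathbf y))=F(D(\mathbf y))
  =L\,F(\rho(\mathbf y))-F(\eta(\mathbf y))
  \qquad\text{on }Q'.
\end{equation}
Outside $Q'$ the array $F(p(\mathbf y))$ vanishes, as the digits are supported
on $Q$. Moreover, $F(\rho(\mathbf y))$ reduces to $\psi(F(\mathbf y))$ modulo
$1$. If $F(\mathbf y)=0$, then $F(\rho(\mathbf y))$ is an integer array, hence
zero on $Q'$. By \eqref{eq:carry}, the integer entries of $F(p(\mathbf y))$
then have absolute value less than $1$, which proves \eqref{eq:forward}. If
$F(p(\mathbf y))=0$, then by \eqref{eq:carry} the entries of
$F(\rho(\mathbf y))$ on $Q$ have absolute value less than $1/L$, which proves
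\eqref{eq:backward}.

\medskip\noindent
\emph{The coloring.}
Let $w\in\Lambda$ be nonzero, and choose $l$ such that the polynomial
$w_l=\sum_\beta w_{\beta,l}\tau^\beta$ is nonzero. For integers
$(n_\alpha)_{\alpha\in Q}$, not all zero, the sum
$\sum_\alpha n_\alpha\psi(w)_{\alpha,l}$ is an integer combination of the
$\theta_\gamma$. Its coefficients are those of the Laurent polynomial
$(\sum_\alpha n_\alpha\tau^\alpha)\,w_l(\tau_1^{-1},\ldots,\tau_r^{-1})$,
which is nonzero. Thus all nontrivial Fourier coefficients of the distribution
of $(\psi(w)_{\alpha,l})_{\alpha\in Q}$ vanish, and this vector is uniform on
$(\R/\Z)^Q$. Consequently, for a fixed bad tuple $\mathbf y$ and $F=F_0$, the
conclusion of \eqref{eq:backward} has probability at most $(2/L)^{n^r}$.

Put
\[
  m=\left\lfloor\frac{s\log N}{n^r\log(L/2)}\right\rfloor+1,
\]
so that $N^s(2/L)^{mn^r}<1$. By the union bound we can fix
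$\theta^{(1)},\ldots,\theta^{(m)}$ such that, for every bad
$\mathbf y\in V^s$, the conclusion of \eqref{eq:backward} with $F=F_0$ fails
for at least one of them. Each $y\in V$ now has $m$ labels and a word of $m$
digits,
\[
  \Phi(y)=\bigl(p^{(1)}(y),\ldots,p^{(m)}(y)\bigr)\in\R^m.
\]
Color $y$ by its $m$ labels and by the composition of $\Phi(y)$, that is, by
the number of occurrences of each digit.

Suppose that a bad tuple $\mathbf y$ is monochromatic. By \eqref{eq:forward},
the words $\Phi(y_1),\ldots,\Phi(y_s)$ satisfy $F_j=0$ for all $j\ge1$. By
\eqref{eq:backward} and the choice of $\theta^{(1)},\ldots,\theta^{(m)}$, they
do not satisfy $F_0=0$. So they form a bad tuple. They also have the same
composition, contrary to \eqref{eq:no-bad}.

The number of colors is at most
\begin{equation}
\label{eq:count}
  \kappa^m(m+1)^q.
\end{equation}
For fixed $n$,
\[
  \lim_{L\to\infty}\frac{s\log\kappa}{n^r\log(L/2)}
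  =sf\bigl((1+2b/n)^r-1\bigr).
\]
Choose $n$ and then $L$, in terms of $X$ and $\varepsilon$, so that the
quotient on the left is at most $\varepsilon/2$. Then
$\kappa^m\le\kappa N^{\varepsilon/2}$, while $(m+1)^q$ is bounded by a fixed
power of $\log N$. Hence \eqref{eq:count} is at most $N^\varepsilon$ for all
large $N$.
\end{proof}

\noindent
For the kite of Example~\ref{ex:kite} we may take $F_0=t_1-t_2$, $r=0$ and
$f=2$. The choice $L=\lceil(\log N)^{1/4}\rceil$ in \eqref{eq:count} then gives
$\chi_X(N)\le N^{O(1/\log\log N)}$.

\section{Signed weightings}
\label{sec:signed}

Theorem~\ref{thm:coloring} says nothing about balanceable sets, and these need
not be subtransitive: a parallelogram that is not a rectangle is an example.
For such sets we have to use distances as well as affine relations. The first
lemma below is a version of the coloring argument of \cite{EGMRSS}, close to
the form in which it appears in \cite[Section 2]{OpenAI}. For a weighting
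$\nu$ and a function $g$ on $\Omega$, write
$\langle\nu,g\rangle=\sum_\omega\nu(\omega)g(\omega)$.

\begin{lemma}
\label{lem:bounded}
If $I\notin\cL$, then every $\R^d$ can be colored with $(2s)^{s-1}$ colors so
that no congruent copy of $X$ is monochromatic.
\end{lemma}

\begin{proof}
Choose a symmetric matrix $M$ with $\tr M=1$ and $\tr(MS)=0$ for all
$S\in\cL$. The linear functional $\nu\mapsto\tr(MG(\nu))$ vanishes on $\cB$,
which is the kernel of the linear map
$\nu\mapsto(\nu_2-\nu_1,\ldots,\nu_s-\nu_1)$. It therefore factors through a
linear functional on the space of $(s-1)$-tuples of finitely supported
functions on $\R$. Evaluating at $\delta_\omega$, we obtain functions
$f_2,\ldots,f_s\colon\R\to\R$ such that
\[
  u\tp Mu=\sum_{i=2}^s\bigl(f_i(\pi_i(\omega))-f_i(\pi_1(\omega))\bigr)
  \qquad\text{for all }\omega=(c,u)\in\Omega.
\]
Extend $f_i$ to $\R^d$ by summing it over the coordinates. By
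Observation~\ref{obs:copies}, every congruent copy satisfies
\begin{equation}
\label{eq:one}
  \sum_{i=2}^s\bigl(f_i(y_i)-f_i(y_1)\bigr)=\sum_ju_j\tp Mu_j=\tr M=1.
\end{equation}
Color $y\in\R^d$ by the residues of $\lfloor sf_i(y)\rfloor$ modulo $2s$ for
$2\le i\le s$. On a monochromatic copy, each of the $s-1$ differences in
\eqref{eq:one} is within $1/s$ of an even integer. Their sum cannot be $1$.
\end{proof}

The next lemma is the only place where we use the assumption that $X$ is
balanceable.

\begin{lemma}
\label{lem:cover}
If $X$ is balanceable, there is a constant $A$ with the following property.
For every $\omega=(c,u)\in\Omega$ there is $\mu_\omega\in\cB_+$ such that
\[
  \mu_\omega(\omega)\ge1
  \qquad\text{and}\qquad
  \tr G(\mu_\omega)\le A\abs u^2.
\]
\end{lemma}

\begin{proof}
Fix $\nu\in\cB_+$ of total weight $1$ with $G(\nu)$ positive definite. Its
support contains elements $(c_1,v_1),\ldots,(c_k,v_k)$ such that
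$v_1,\ldots,v_k$ is a basis of $\R^k$. Put $w=\prod_l\nu(c_l,v_l)>0$.

Given $(c,u)$, write $u=\sum_lt_lv_l$. Let $\xi_1,\ldots,\xi_k$ be independent
random elements of $\Omega$ with distribution $\nu$, and let
\[
  \xi=\sum_lt_l\xi_l+\Bigl(c-\sum_lt_lc_l,\ 0\Bigr).
\]
By independence and linearity, the distribution of $\pi_i(\xi)$ does not
depend on $i$. We have $\xi=\omega$ with probability at least $w$. The
$\R^k$-component of $\xi$ always has length
$O(\sum_l\abs{t_l})=O(\abs u)$, with constants depending only on $\nu$ and the
chosen basis. Take for $\mu_\omega$ the distribution of $\xi$ divided by $w$.
\end{proof}

We also need a special case of Fr\'echet's characterization of polynomials
\cite{Frechet}. We include the proof because no continuity is assumed. Write
$\Delta_vH(u)=H(u+v)-H(u)$.

\begin{lemma}
\label{lem:frechet}
Let $H\colon\R^k\to\R$ satisfy $\abs{H(u)}\le A'\abs u^2$ for some constant
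$A'$ and all $u$. If $\Delta_{v_1}\cdots\Delta_{v_s}H=0$ for all
$v_1,\ldots,v_s\in\R^k$, then $H$ is a real quadratic form.
\end{lemma}

\begin{proof}
For fixed $u,v,w\in\R^k$, the function
$P(n_1,n_2,n_3)=H(n_1u+n_2v+n_3w)$ on $\Z^3$ has vanishing differences of
order $s$. It is therefore a polynomial, and by the growth bound its degree is
at most $2$. In particular, as $H(0)=0$, we have
$H(nu)=H_1(u)n+H_2(u)n^2$ for all $n\in\Z$, with suitable real numbers
$H_1(u),H_2(u)$. Comparing these expansions for $u$ and $u/m$, where $m$ is a
positive integer, gives
\[
  H(u/m)=H_1(u)/m+H_2(u)/m^2.
\]
The left side is $O(m^{-2})$, so $H_1(u)=0$. Thus $H(nu)=n^2H(u)$ for all $u$,
and $P$ is homogeneous of degree $2$. It follows that the symmetric function
$B(u,v)=H(u+v)-H(u)-H(v)$ satisfies $B(u+v,w)=B(u,w)+B(v,w)$. Being additive
in each variable and bounded on bounded sets, $B$ is bilinear over $\R$.
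Finally, $H(u)=B(u,u)/2$.
\end{proof}

\section{The duality argument}
\label{sec:duality}

We now show that, for a balanceable set, a signed balanced weighting with Gram
matrix $I$ can be replaced by a nonnegative one.

\begin{proposition}
\label{prop:duality}
If $X$ is balanceable and $I\in\cL$, then $I\in\cC$.
\end{proposition}

\begin{proof}
Suppose that $I\in\cL\setminus\cC$. Separate the point $I$ weakly from the
convex cone $\cC$ inside the finite-dimensional space $\cL$. This gives a
symmetric matrix $M$ such that $S\mapsto\tr(MS)$ is not identically zero on
$\cL$, and
\begin{equation}
\label{eq:separation}
  \tr M\le0,\qquad \tr(MS)\ge0\quad\text{for all }S\in\cC.
\end{equation}
Put $g(c,u)=u\tp Mu$. Then $\langle\nu,g\rangle=\tr(MG(\nu))$, which is
nonnegative on $\cB_+$.

We first replace $g$ by a nonnegative function, using the argument of the
M.~Riesz extension theorem. For an arbitrary weighting $\varphi$ define
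\[
  \sigma(\varphi)=\inf\{\langle\nu,g\rangle:\nu\in\cB,\ \nu\ge\varphi\}.
\]
By Lemma~\ref{lem:cover}, the balanced weighting
$\nu'=\sum_\omega\abs{\varphi(\omega)}\mu_\omega$ dominates both $\varphi$ and
$-\varphi$. So the infimum is over a nonempty set. It is finite, since
$\nu\in\cB$ and $\nu\ge\varphi$ imply $\nu+\nu'\in\cB_+$ and hence
$\langle\nu,g\rangle\ge-\langle\nu',g\rangle$. The function $\sigma$ is
subadditive and positively homogeneous. By the Hahn--Banach theorem there is a
linear functional $\lambda\le\sigma$ on the space of all weightings. Put
$h(\omega)=\lambda(\delta_\omega)$.

For $\nu\in\cB$ we have $\lambda(\pm\nu)\le\sigma(\pm\nu)\le
\pm\langle\nu,g\rangle$. Therefore
\begin{equation}
\label{eq:agree}
  \langle\nu,h\rangle=\tr(MG(\nu))\qquad\text{for all }\nu\in\cB.
\end{equation}
Furthermore, $\sigma(-\delta_\omega)\le0$ and
$\sigma(\delta_\omega)\le\langle\mu_\omega,g\rangle$. Writing
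$\lVert M\rVert$ for the operator norm, we obtain
\begin{equation}
\label{eq:growth}
  0\le h(c,u)\le A\lVert M\rVert\,\abs u^2.
\end{equation}

Next we remove the dependence on $c$. Every abelian group has an invariant
mean \cite[Theorem 17.5]{HR}: a positive, translation-invariant linear
functional on all bounded real functions on the group that takes the value $1$
on the constant function $1$. Fix such a mean on $\R$, and let $\bar h(u)$ be
the mean of the bounded function $c\mapsto h(c,u)$. Then $\bar h$ also obeys
the bounds \eqref{eq:growth}. Translating $\nu\in\cB$ by $(t,0)$ keeps it
balanced and preserves its Gram matrix. Apply \eqref{eq:agree} to these
translates and take the mean over $t$. The function
$H(u)=\bar h(u)-u\tp Mu$ then satisfies
\begin{equation}
\label{eq:annihilate}
  \sum_{(c,u)}\nu(c,u)H(u)=0\qquad\text{for all }\nu\in\cB.
\end{equation}

Let $u,v_1,\ldots,v_s\in\R^k$, and put $\zeta_i=(-v_i\cdot x_i,\,v_i)$, so
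that $\pi_i(\zeta_i)=0$. Consider the weighting
\[
  \nu=\sum_{J\subseteq\{1,\ldots,s\}}(-1)^{s-\abs J}\,
      \delta_{(0,u)+\sum_{j\in J}\zeta_j}.
\]
In its $i$th marginal, the terms of $J$ and $J\cup\{i\}$ cancel for every $J$
not containing $i$. So all its marginals vanish, and $\nu\in\cB$. For this
weighting, \eqref{eq:annihilate} reads
$\Delta_{v_1}\cdots\Delta_{v_s}H(u)=0$. By Lemma~\ref{lem:frechet}, $H$ is a
quadratic form, and hence so is $\bar h$. Since $\bar h\ge0$, we have
$\bar h(u)=u\tp M'u$ with $M'$ positive semidefinite.

Now \eqref{eq:annihilate} says that $\tr(M'S)=\tr(MS)$ for all $S\in\cL$.
Taking $S=I$ and using \eqref{eq:separation}, we get $\tr M'\le0$, so $M'=0$.
But then $\tr(MS)=0$ for all $S\in\cL$, contrary to the choice of $M$.
\end{proof}

Together with Theorem~\ref{thm:coloring}, this covers every configuration.

\begin{theorem}
\label{thm:main}
If a finite Euclidean set $X$ with at least two points is not subtransitive,
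then
\[
  \chi_X(N)=N^{o(1)}\qquad(N\to\infty).
\]
In particular, every super-Ramsey set is subtransitive.
\end{theorem}

\begin{proof}
If $X$ is not balanceable, the bound follows from
Theorem~\ref{thm:coloring}, since congruent copies are nondegenerate affine
copies. Suppose that $X$ is balanceable. Lemma~\ref{lem:subtransitive} gives
$I\notin\cC$, so $I\notin\cL$ by Proposition~\ref{prop:duality}. Then
$\chi_X(N)\le(2s)^{s-1}$ by Lemma~\ref{lem:bounded}.

If $X$ is super-Ramsey, then by \eqref{eq:super} a coloring of $V_d$ with no
monochromatic congruent copy of $X$ uses at least $c_2^d$ colors. Thus
$\chi_X(\lfloor c_1^d\rfloor)\ge c_2^d$ for all large $d$, which is
incompatible with $\chi_X(N)=N^{o(1)}$.
\end{proof}

\begin{remark}
The theorem strengthens the necessary condition that $X$ be Ramsey, and does
so strictly: by \cite{OpenAI}, the subtransitive sets form a proper subclass of
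the Ramsey sets. The proof also shows that a Ramsey set is subtransitive as
soon as one of its invertible linear images is. So every Ramsey set that is
not subtransitive falls under Theorem~\ref{thm:coloring}, and $N^{o(1)}$
colors suffice to avoid all its nondegenerate affine copies at once.
\end{remark}

\section{Concluding remarks}

Theorem~\ref{thm:main} and the results of \cite{OpenAI} place subtransitivity
between the two partition properties:
\[
  \text{super-Ramsey}\ \Longrightarrow\ \text{subtransitive}
  \ \Longrightarrow\ \text{Ramsey}.
\]
We do not know whether the first implication can be reversed. Our argument
also needs the bound on $\abs{V_d}$ in \eqref{eq:super}. It does not decide
whether $X$ must be subtransitive if one only assumes that exponentially many
colors are needed to avoid $X$ in the whole of $\R^d$.

\end{document}
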